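\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{a4,parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Criterion}[Theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On Davenport-Stothers inequalities and Wronskians in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Sch\"utt and Schweizer on the degree of $f^3-g^2$ in characteristic $p>3$. All restrictions on counterexamples to Davenport's inequality follow from counting the zeroes of one Wronskian. All the counterexamples required, down to the optimal threshold, are $q$-th powers of a few classical polynomial identities, multiplied by suitable factors. No elliptic surfaces are used.
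\end{abstract}

\section{Introduction}
\label{s:intro}

The following inequality dates from 1965.

\begin{Theorem}[Davenport \cite{Dav}]
If $f,g\in\C[t]$ have degrees $2M$ and $3M$, where $M\in\N$, and $f^3\neq g^2$, then $\deg(f^3-g^2)\geq M+1$.
\end{Theorem}

By work of Stothers \cite{St}, equality occurs for each $M$. Shioda \cite{Sh} studied the extremal cases by means of elliptic surfaces, and noted that the inequality survives in characteristic $p>6M$. Sch\"utt \cite{S-max} obtained it for $M=3,4$ and all $p>3$.

Throughout, $k$ is an algebraically closed field of characteristic $p>3$. By an \emph{$M$-pair} we mean $f,g\in k[t]$ with $\deg f=2M$, $\deg g=3M$ and $f^3\neq g^2$. We write $d=\deg(f^3-g^2)$ and call the pair a \emph{counterexample} if $d\leq M$. As in \cite{SS}, we say that \emph{$DS(M)$ holds mod $p$} if no $M$-pair is a counterexample, and that it \emph{fails} otherwise. Our aim is a new proof of the main theorem of that paper.

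\begin{Theorem}[Sch\"utt-Schweizer {\cite[Thm.~1.2]{SS}}]\label{Thm:p}
\leavevmode
\begin{enumerate}[(a)]
\item The equation $f^3-g^2=-(t^2-1)^2$ is solved by $M$-pairs in $\F_p[t]$ with $M$ arbitrarily large. So it has infinitely many solutions.

\item In a counterexample, $f^3-g^2$ has no simple zero. The multiplicity of a zero is divisible by $p$ unless it is a common zero of $f$ and $g$.

\item An $M$-pair with at most one common zero satisfies $d\geq M+1$. This applies in particular to coprime $f$ and $g$.

\item If $M>2$ and $f,g\in k[t]$ have degrees $2M,3M$, then $f^3\neq g^2$ is equivalent to
\[
\deg(f^3-g^2)\geq\begin{cases}
4 & \text{for odd } M,\\
5 & \text{for even $M$, if $M=4$ or } p\equiv 7 \bmod 12,\\
6 & \text{for even $M>4$, if } p\not\equiv 7\bmod 12.
\end{cases}
\]
None of the three bounds can be improved in general.

\item Suppose that no multiple of $p$ lies in $[5M,6M-4]$ if $M$ is odd, resp.\ in $[5M,6M-5]$ if $M$ is even. Then $DS(M)$ holds mod $p$. This is the case whenever $p>6M-5$.

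\item There is an $M_0$, depending on $p$, such that $DS(M)$ fails mod $p$ for all $M\geq M_0$. If $p>29$, the least such $M_0$ is $(5p+7)/6$ for $p\equiv 1\bmod 6$, and $p+2$ for $p\equiv 5\bmod 6$.

\item Each $M>4$ admits a prime $p>3$ and a counterexample to $DS(M)$ with coefficients in $\F_p$.
\end{enumerate}
\end{Theorem}

The seven parts appear below as Example \ref{Ex:a}, Corollary \ref{Cor:bc} (for (b) and (c)), Proposition \ref{Prop:d} with Remark \ref{Rem:sharp}, Criterion \ref{Crit}, Corollary \ref{Cor:f} and Corollary \ref{Cor:g}.

The proof in \cite{SS} attaches an elliptic surface to $(f,g)$. It obtains the restrictions from the discriminant inequality of Pesenti and Szpiro \cite{PS} and a study of configurations of singular fibres. Parts (f) and (g) rest on a collection of special base changes and, for $p=7$, on a table. Here the restrictions all follow from the inequality $m-6e\leq 4c-6$ of Proposition \ref{Prop:W}. The counterexamples come from two uniform constructions, one for each class of $q$ modulo $6$. The remaining results of \cite{SS}, such as those in characteristics $2$ and $3$, are not treated.

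The tools are old. Counting zeroes of a Wronskian is the standard proof of the Mason-Stothers theorem \cite{St,Ma,Sn}, from which Davenport's inequality follows in characteristic $0$. Extracting $p$-th roots is the standard way to apply that theorem in characteristic $p$. Baek and Lee \cite{BL} give an account of both, including Davenport's inequality in any characteristic for coprime $f,g$ with $f'g'\neq0$. From \cite{SS} we take the idea of raising an identity to the $q$-th power, Example \ref{Ex:a}, Lemma \ref{Lem:pad}, and the plan of covering all large $M$ by adjacent ranges. The identities of Example \ref{Ex:r} include, in degrees $5$, $6$ and $7$, polynomial forms of base changes used there. What we add is the inequality in a form which keeps track of the common zeroes, the uniform choice of identities, and the use of Chebyshev's identity for $q\equiv5\bmod 6$.

Section \ref{s:Frob} relates pairs $(f,g)$ to $q$-th powers of smaller identities, in both directions. Section \ref{s:W} proves the Wronskian inequality, and Section \ref{s:bounds} deduces the degree bounds. Counterexamples for large and for small $M$ are given in Sections \ref{s:large} and \ref{s:small}.

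\section{Connection with Frobenius}
\label{s:Frob}

Let $(f,g)$ be a counterexample to $DS(M)$ mod $p$. Put
\[
D=\gcd(f^3,g^2),\qquad \delta=\deg D,\qquad c=\#\{s\in k;\ f(s)=g(s)=0\}.
\]
The zeroes of $D$ are the common zeroes of $f$ and $g$, and each is at least double. Hence $\delta\geq 2c$.

Since $\delta\leq d\leq M$, the coprime polynomials $f^3/D$ and $g^2/D$ are not constant. Let $q\geq1$ be the largest power of $p$ such that both are $q$-th powers in $k[t]$. Then
\begin{equation}\label{eq:descent}
f^3=DA^q,\qquad g^2=DB^q,\qquad f^3-g^2=DC^q,\qquad C=A-B\neq0,
\end{equation}
where $A$ and $B$ are coprime and not both $p$-th powers. With $m=\deg A=\deg B\geq1$ and $e=\deg C$ we have
\begin{equation}\label{eq:deg}
6M=\delta+qm,\qquad d=\delta+qe.
\end{equation}
So the assumption $6d\leq 6M$ reads
\begin{equation}\label{eq:counter}
5\delta\leq q\,(m-6e).
\end{equation}
We keep this notation whenever a counterexample is given.

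In the other direction, we can start from $A$ and $B$ with constant difference and choose $D$ so that $DA^q$ is a cube and $DB^q$ is a square. Consider an identity in $\F_p[t]$ of the shape
\begin{equation}\label{eq:type}
au^3-bv^2=\gamma\in\F_p^*.
\end{equation}
We say that it has \emph{type} $(m,r)$ if $\deg(au^3)=m\geq1$ and $\deg(uv)=r$.

\begin{Lemma}\label{Lem:lift}
Let $q=6\lambda-5$ be a power of $p$. An identity of type $(m,r)$ yields an $M$-pair over $\F_p$ with
\[
M=m\lambda-r,\qquad d=5m-6r,\qquad 6M-d=mq.
\]
\end{Lemma}

\begin{proof}
Take $f=a^{(q+2)/3}\,b\,u^q$ and $g=a\,b^{(q+3)/2}\,v^q$. Then
\[
f^3=a^2b^3\,(au^3)^q,\qquad g^2=a^2b^3\,(bv^2)^q,\qquad f^3-g^2=\gamma\,a^2b^3.
\]
Thus $d=2(m-3\deg u)+3(m-2\deg v)=5m-6r$, and both $f^3$ and $g^2$ have degree $d+mq=6(m\lambda-r)$.
\end{proof}

\begin{Example}[Thm.~\ref{Thm:p} (a)]\label{Ex:a}
Let $a=t^2-1$, $v=t$ and $b=u=1$. For each of the infinitely many powers $q\equiv1\bmod6$ of $p$ we obtain
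\[
f=(t^2-1)^{(q+2)/3},\qquad g=t^q(t^2-1),\qquad f^3-g^2=-(t^2-1)^2,
\]
with $M=(q+2)/3$.
\end{Example}

\begin{Example}\label{Ex:r}
(i) For every $m\geq1$ there is an identity of type $(m,\lfloor m/2\rfloor)$, namely $(t^m-1)-t^m=-1$ with $u=1$ and $v=t^{\lfloor m/2\rfloor}$.

(ii) For every $m\geq5$ there is one of type $(m,\lfloor m/2\rfloor+1)$. Put $j=\lfloor m/2\rfloor$ and $u=t$. It suffices to find $b$, $v$ and $\gamma$ with $\deg b=m-2j$, $\deg v=j$ and $t^3\mid bv^2+\gamma$. For even $m$ we have $j\geq3$, and we take $b=1$, $v=t^j+1$, $\gamma=-1$. For odd $m$ we use the identity
\[
(t-3)(t^2+4t+24)^2+1728=t^3(t^2+5t+40),
\]
familiar from the icosahedral quintic \cite{Kl}. It allows us to take $b=t-3$, $\gamma=1728$, and any $v\in\F_p[t]$ of degree $j\geq2$ with $v\equiv t^2+4t+24\bmod t^3$.
\end{Example}

\section{Restrictions on counterexamples}
\label{s:W}

\begin{Proposition}\label{Prop:W}
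Every counterexample satisfies
\[
m-6e\leq 4c-6.
\]
If equality holds, then each zero of $D$ is a simple zero of $A$.
\end{Proposition}

\begin{proof}
Consider the Wronskian
\[
W=A'B-AB'=AC'-A'C.
\]
If $W=0$, coprimality gives $A\mid A'$ and $B\mid B'$. Then $A'=B'=0$, and $A$ and $B$ are both $p$-th powers, which we excluded. So $W\neq0$, and the second expression shows that $\deg W\leq m+e-1$.

For $s\in k$ let $\alpha=\ord_sA$ and $\beta=\ord_sB$. At most one of these is positive, and the first expression shows that $\ord_sW\geq\alpha+\beta-1$. Let $\epsilon=1$ if $D(s)=0$, and $\epsilon=0$ otherwise. Then
\[
E_s:=6\ord_sW+4\epsilon-4\alpha-3\beta\ \geq\
\begin{cases}
4\epsilon & \text{if }\alpha=\beta=0,\\
2\alpha-6+4\epsilon & \text{if }\alpha>0,\\
3\beta-6+4\epsilon & \text{if }\beta>0.
\end{cases}
\]
If $\epsilon=0$, then $3\mid\alpha$ and $2\mid\beta$ by \eqref{eq:descent}, so $E_s\geq0$. If $\epsilon=1$, then again $E_s\geq0$, and $E_s=0$ requires $\alpha=1$. Both claims now follow from
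\[
0\leq\sum_{s\in k}E_s=6\deg W+4c-7m\leq(4c-6)-(m-6e).\qedhere
\]
\end{proof}

\begin{Corollary}[Thm.~\ref{Thm:p} (b), (c)]\label{Cor:bc}
Every counterexample has $c\geq2$ and $q\geq p$. All zeroes of $f^3-g^2$ are multiple, and those which are not common zeroes of $f$ and $g$ have multiplicity divisible by $p$.
\end{Corollary}

\begin{proof}
By \eqref{eq:counter} and Proposition \ref{Prop:W},
\[
0\leq 10c\leq5\delta\leq q\,(4c-6).
\]
This is impossible if $c\leq1$ or $q=1$. The statement on multiplicities can be read off from $f^3-g^2=DC^q$.
\end{proof}

\section{Degree bounds mod $p$}
\label{s:bounds}

The same inequality pins down the counterexamples with small $d$.

\begin{Lemma}\label{Lem:small}
Every counterexample has $d\geq4$. Moreover:
\begin{enumerate}[(i)]
\item if $d=4$, then $3M=q+2$, so $M$ is odd;
\item if $d=5$, then $6M=q+5$;
\item if $d=6$, then $M=q+1$ and $q\equiv1\bmod3$.
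\end{enumerate}
\end{Lemma}

\begin{proof}
We have $d=\delta+qe\geq4+5e$ by Corollary \ref{Cor:bc}. Suppose that $d\leq6$. Then $e=0$ and $\delta=d$, so
\[
6M=d+qm,\qquad 1\leq m\leq4c-6,\qquad 2c\leq d.
\]
If $d=4$ or $5$, then $c=2$ and $m\leq2$. As $m\equiv d\bmod2$, we get $m=2$ resp.\ $m=1$.

If $d=6$, then $6\mid m$. This forces $m=6$ and $c=3$, whence $M=q+1$. Now $D$ has three double zeroes, and equality holds in Proposition \ref{Prop:W}. So $f^3=DA^q$ vanishes at each of them to order $2+q$, which must be divisible by $3$.
\end{proof}

\begin{Proposition}[Thm.~\ref{Thm:p} (d)]\label{Prop:d}
An $M$-pair with $M>2$ has $d\geq4$. If $M$ is even, then $d\geq5$. If in addition $M>4$ and $p\not\equiv7\bmod12$, then $d\geq6$.
\end{Proposition}

\begin{proof}
These bounds are clear if $d\geq M+1$. For a counterexample, the first two are in Lemma \ref{Lem:small}. If $d=5$ and $M$ is even, the lemma gives $q=6M-5\equiv7\bmod12$. Since $p^2\equiv1\bmod12$, this implies $p\equiv7\bmod12$.
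\end{proof}

The reverse implication in Theorem \ref{Thm:p} (d) is trivial.

\begin{Remark}[Sharpness]\label{Rem:sharp}
Let $q\equiv1\bmod6$ be a power of $p$. The identities of types $(2,1)$, $(1,0)$ and $(6,4)$ from Example \ref{Ex:r} give, by Lemma \ref{Lem:lift}, pairs with
\[
(d,M)=\Bigl(4,\frac{q+2}3\Bigr),\qquad\Bigl(5,\frac{q+5}6\Bigr),\qquad(6,\,q+1).
\]
So for every $p$, the value $4$ is attained for infinitely many odd $M$, and the value $6$ for infinitely many even $M$. If $p\equiv7\bmod12$, the odd powers of $p$ give $d=5$ for infinitely many even $M$. For $q=19$ we get $M=4$.
\end{Remark}

\begin{Criterion}[Thm.~\ref{Thm:p} (e)]\label{Crit}
In a counterexample, $6M-d$ is a multiple of $p$. It lies in $[5M,6M-4]$, and in $[5M,6M-5]$ if $M$ is even. In particular $p\leq6M-5$.
\end{Criterion}

\begin{proof}
By \eqref{eq:deg}, $6M-d=q(m-e)$, and $p\mid q$ by Corollary \ref{Cor:bc}. The bounds come from $d\leq M$ and Lemma \ref{Lem:small}. They give $p\leq6M-4$, and $p$ is odd.
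\end{proof}

\section{Counterexamples for large $M$}
\label{s:large}

One pair provides counterexamples for a whole range of degrees.

\begin{Lemma}\label{Lem:pad}
Let $(f,g)$ be an $M_1$-pair over $\F_p$, and let $n=6M_1-\deg(f^3-g^2)$. Then $DS(M)$ has a counterexample over $\F_p$ whenever $M_1\leq M\leq n/5$.
\end{Lemma}

\begin{proof}
With $i=M-M_1$, the $M$-pair $(t^{2i}f,\,t^{3i}g)$ has $d=6M-n\leq M$.
\end{proof}

Together with Lemma \ref{Lem:lift}, this shows that for a power $q=6\lambda-5$ of $p$, an identity of type $(m,r)$ gives counterexamples over $\F_p$ for all $M$ with
\begin{equation}\label{eq:range}
m\lambda-r\ \leq\ M\ \leq\ \frac{mq}5=m\lambda+\frac m5(\lambda-5).
\end{equation}

\begin{Proposition}\label{Prop:1}
Let $q\geq25$ be a power of $p$ with $q\equiv1\bmod6$. Then $DS(M)$ has a counterexample over $\F_p$ for every $M\geq(5q+7)/6$.
\end{Proposition}

\begin{proof}
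Here $\lambda\geq5$. For $m\geq5$, the upper end of \eqref{eq:range} is therefore at least $(m+1)\lambda-5$. Example \ref{Ex:r} (ii) provides $r=3$ for $m=5$, and $r\geq4$ for $m\geq6$. So we obtain all $M$ in the intervals
\[
[5\lambda-3,\ 6\lambda-5]\qquad\text{and}\qquad[m\lambda-4,\ (m+1)\lambda-5]\quad(m\geq6).
\]
These contain every integer from $5\lambda-3=(5q+7)/6$ onwards.
\end{proof}

For the other residue class we replace \eqref{eq:type} by the Pell equation of the Chebyshev polynomials.

\begin{Proposition}\label{Prop:5}
Let $q\geq35$ be a power of $p$ with $q\equiv5\bmod6$. Then $DS(M)$ has a counterexample over $\F_p$ for every $M\geq q+2$.
\end{Proposition}

\begin{proof}
Let $m\geq1$. Put $(a,b)=(t+1,\,t)$ if $m$ is odd, and $(a,b)=(1,\,t(t+1))$ if $m$ is even. Separating the even and odd terms of the binomial expansion gives $u,v\in\Z[t]$ with
\[
(\sqrt{t+1}\pm\sqrt t\,)^m=u\sqrt a\pm v\sqrt b.
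\]
The product of these two equations is $au^2-bv^2=1$. The polynomial $au^2$ has degree $m$ and leading coefficient $\bigl(\sum_{i\text{ even}}\binom mi\bigr)^2=4^{m-1}$, so it keeps its degree mod $p$. In $\F_p[t]$ set
\[
f=a^{(q+4)/3}\,b\,u^{2(q+1)/3},\qquad g=a^2\,b^{(q+3)/2}\,u\,v^q,\qquad h=(ab)^3\,au^2.
\]
Then $f^3=h\,(au^2)^q$ and $g^2=h\,(bv^2)^q$. Hence $f^3-g^2=h$, of degree $m+6$. Writing $q=6\mu-1$, we have found an $(m\mu+1)$-pair with $n=mq$.

Since $\mu\geq6$, for $m\geq6$ we have
\[
\frac{mq}5=m\mu+\frac m5(\mu-1)\geq m\mu+\frac65(\mu-1)\geq(m+1)\mu.
\]
Lemma \ref{Lem:pad} thus gives all $M$ in $[m\mu+1,\,(m+1)\mu]$ for $m\geq6$. These intervals contain every integer from $6\mu+1=q+2$ onwards.
\end{proof}

\begin{Corollary}[Thm.~\ref{Thm:p} (f)]\label{Cor:f}
For every $p>3$, $DS(M)$ fails mod $p$ for all $M\geq(5p^2+7)/6$. For $p>29$, the largest $M$ for which it holds is $(5p+1)/6$ if $p\equiv1\bmod6$, and $p+1$ if $p\equiv5\bmod6$.
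\end{Corollary}

\begin{proof}
The first claim is Proposition \ref{Prop:1} with $q=p^2$. Let $p>29$, so that $p\geq31$ resp.\ $p\geq41$ in the two classes. By Propositions \ref{Prop:1} and \ref{Prop:5} with $q=p$, there are counterexamples for all $M$ above the stated value. It remains to show that there are none at that value.

For $M=(5p+1)/6$ we have $4p<5M$ and $6M-4<5p$, so Criterion \ref{Crit} excludes a counterexample.

For $M=p+1$, the only multiple of $p$ in $[5M,6M-4]=[5p+5,\,6p+2]$ is $6p$. By Criterion \ref{Crit}, a counterexample has $d=6$. Lemma \ref{Lem:small} (iii) then gives $p=q\equiv1\bmod3$, contrary to $p\equiv5\bmod6$.
\end{proof}

\section{Counterexamples for small $M$}
\label{s:small}

We finish by fixing $M$ and letting the characteristic vary.

\begin{Corollary}[Thm.~\ref{Thm:p} (g)]\label{Cor:g}
For each $M>4$ there is a counterexample to $DS(M)$ over $\F_p$ for some $p\in\{5,7,31,37,43\}$.
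\end{Corollary}

\begin{proof}
Proposition \ref{Prop:1} with $q=25$ settles $M\geq22$. For $\lambda=5,\dots,9$, the numbers $6\lambda-5=25,31,37,43,49$ are powers of the listed primes. For these $\lambda$, Example \ref{Ex:r} (i) and \eqref{eq:range} give all $M$ with
\[
m\lambda-\lfloor m/2\rfloor\leq M\leq m\lambda.
\]
With $m=1$ we get $5\leq M\leq9$, and with $m=2$ we get $9\leq M\leq18$. Finally, $(m,\lambda)=(4,5)$ gives $M=19,20$, and $(m,\lambda)=(3,7)$ gives $M=21$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Baek, S.~Lee, \emph{Formalizing Mason--Stothers theorem and its corollaries in Lean 4}, arXiv:2408.15180.

\bibitem{Dav} H.~Davenport, \emph{On $f^3(t)-g^2(t)$}, Norske Vid.\ Selsk.\ Forh.\ (Trondheim) \textbf{38} (1965), 86--87.

\bibitem{Kl} F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, Leipzig, 1884.

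\bibitem{Ma} R.~C.~Mason, \emph{Diophantine equations over function fields}, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{96}, Cambridge University Press, 1984.

\bibitem{PS} J.~Pesenti, L.~Szpiro, \emph{In\'egalit\'e du discriminant pour les pinceaux elliptiques \`a r\'eductions quelconques}, Compositio Math.\ \textbf{120} (2000), 83--117.

\bibitem{S-max} M.~Sch\"utt, \emph{The maximal singular fibres of elliptic K3 surfaces}, Arch.\ Math.\ \textbf{87} (2006), 309--319; arXiv:math/0509540.

\bibitem{SS} M.~Sch\"utt, A.~Schweizer, \emph{On Davenport-Stothers inequalities and elliptic surfaces in positive characteristic}, Q.~J.~Math.\ \textbf{59} (2008), 499--522; arXiv:math/0608427.

\bibitem{Sh} T.~Shioda, \emph{Elliptic surfaces and Davenport-Stothers triples}, Comment.\ Math.\ Univ.\ St.\ Pauli \textbf{54} (2005), 49--68.

\bibitem{Sn} N.~Snyder, \emph{An alternate proof of Mason's theorem}, Elem.\ Math.\ \textbf{55} (2000), 93--94.

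\bibitem{St} W.~W.~Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart.\ J.\ Math.\ Oxford (2) \textbf{32} (1981), 349--370.

\end{thebibliography}

\end{document}
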